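\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Navier--Stokes--Voigt attractors]
{Sharp dimension estimates for the attractors of the 3D Navier--Stokes--Voigt equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional Navier--Stokes--Voigt system is considered in a bounded
domain and on the torus. We show that the dimension of its attractor is at most of
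order $\max[G^{3/2},\alpha^{-3/10}G^{6/5}]$, where $G$ is the Grashof number and
$\alpha$ is the regularization parameter, and we prove a lower bound of order
$G^{3/2}$. Thus $G^{3/2}$ is the exact rate of growth in every smooth bounded domain for
every fixed $\alpha$. On the torus and in domains of revolution the two bounds
match uniformly in the range $\alpha\ge C/G$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A regularized model of a turbulent flow is meant to keep the large scales of the motion
while using fewer degrees of freedom. The dimension of the global attractor
measures how many of them remain, and one would like to know its exact order
in terms of the physical parameters.

We study this question for the Navier--Stokes--Voigt system
\begin{equation}\label{NSV}
\left\{
\begin{array}{l}
(1-\alpha\Delta)\partial_tu+(u,\nabla)u-\nu\Delta u+\nabla p=g,\\
\div u=0,\quad u(0)=u_0,
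\end{array}\right.
\end{equation}
with $\alpha,\nu>0$ and $g\in L_2$, in two settings:
\begin{enumerate}
\item $\Omega=\mathbb T^3=[0,2\pi]^3$, and $u$, $g$ have zero mean;
\item $\Omega\subset\mathbb R^3$ is a smooth bounded domain, and $u|_{\partial\Omega}=0$.
\end{enumerate}
Let $\lambda_1$ be the lowest eigenvalue of the Stokes operator. The dimensionless
parameters of the problem are $\alpha\lambda_1$ and the Grashof number
$$
G=\frac{\|g\|}{\lambda_1^{3/4}\nu^2}.
$$

Global solvability of \eqref{NSV} goes back to Oskolkov \cite{Osk}. The fractal dimension of
the attractor $\mathscr A_\alpha$ was estimated from above in \cite{KT,CG}, and then by
Ilyin and Zelik \cite{IZ}, whose result for small $\alpha\lambda_1$ and large $G$ is
$$
\dim_F\mathscr A_\alpha\preceq(\alpha\lambda_1)^{-3/4}G^2
\min\bigl[(\alpha\lambda_1)^{-3/4},G^2\bigr].
$$
The best bounds known to us are due to Ilyin, Kalantarov and Zelik \cite{IKaZ}:
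\begin{equation}\label{known}
\dim_F\mathscr A_\alpha\preceq\Bigl(\frac{1+\alpha\lambda_1}{\alpha\lambda_1}\,G\Bigr)^{3/2},
\qquad
\dim_F\mathscr A_\alpha\preceq(\alpha\lambda_1)^{-6/13}G^{18/13},
\end{equation}
the second one for $(\alpha\lambda_1)^3G^4\ll1$.\footnote{It is printed in the introduction of
\cite{IKaZ} as $(G_1G^3)^{6/13}$ with $G_1\sim\alpha\lambda_1$. We read $G_1^{-1}$ for $G_1$,
since otherwise the bound would vanish as $\alpha\to0$.}
It is pointed out there that no lower bounds are known. The authors expect that the
multi-vortex method of \cite{KISZ} can give a bound of order $G$ for large $\alpha$, which would
leave a gap between $G$ and $G^{3/2}$.

In section~\ref{sec2} we prove that for all $\alpha$ and $G$
\begin{equation}\label{upper}
\dim_F\mathscr A_\alpha\le C\max\bigl[G^{3/2},\ (\alpha\lambda_1)^{-3/10}G^{6/5}\bigr].
\end{equation}
For small $\alpha\lambda_1$ this improves both estimates in \eqref{known}. In particular, the
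bound does not depend on $\alpha$ as long as $\alpha\lambda_1G\ge1$.

Our main results are the matching lower bounds. In section~\ref{sec3} we treat the torus
and domains of revolution (a ball, for instance). For the multiples of one fixed smooth force we obtain
$$
cG^{3/2}\le\dim_F\mathscr A_\alpha\le CG^{3/2},\qquad
G\ge C\max\bigl[1,(\alpha\lambda_1)^{-1}\bigr],
$$
with constants independent of $\alpha$. Up to a constant factor, this is the whole range of large
$G$ in which the first term in \eqref{upper} dominates. In section~\ref{sec4} we remove the
symmetry: the order $G^{3/2}$ is attained in every smooth bounded domain, uniformly for
$\alpha\ge\alpha_0>0$. We do not have a matching lower bound for $\alpha\lambda_1G\ll1$, so the
optimality of the exponent $3/10$ remains open.

As in \cite{BV,Liu,IKoZ,KISZ}, the lower bounds come from counting the unstable eigenvalues of a
stationary solution. In place of Kolmogorov flows or multi-vortices we use a single steady Euler
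vortex of large amplitude. In a bounded domain it is the compactly supported flow of
Gavrilov \cite{Gav}. The instability is of the short-wave type familiar for the Euler equations
\cite{LS,FV,LH}; for Gavrilov's flows see \cite{Dai}. Growth of wave packets does not by itself
produce eigenvalues. Here it does, because the Voigt term traps the waves of extreme frequency
near a small set.

Section~\ref{sec5} contains two lemmas on non-selfadjoint operators used in the proofs.

\section{Upper bound for the dimension}\label{sec2}

Replacing $u(t)$ by $\nu u(\nu t)$, we assume from now on that $\nu=1$. Unless stated otherwise,
the constants $c,C>0$ depend only on $\Omega$, and the powers of $\lambda_1$ are absorbed in them.
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product in $L_2$, $\Pi$ for
the Helmholtz--Leray projection, and $A=-\Pi\Delta$. The phase space $\mathbf H^1=D(A^{1/2})$
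carries the scalar product
$$
(u,v)_\alpha=(u,v)+\alpha(\nabla u,\nabla v).
$$
System \eqref{NSV} is an ordinary differential equation in $\mathbf H^1$ with a smooth right-hand
side. It has a compact global attractor $\mathscr A_\alpha$, and by the energy inequality
\begin{equation}\label{energy}
\limsup_{t\to\infty}\sup_{u(0)\in\mathscr A_\alpha}\frac1t\int_0^t\|\nabla u(\tau)\|^2d\tau
\le\frac{\|g\|^2}{\lambda_1}=CG^2,
\end{equation}
see \cite{KT,IZ}. The following inequality of Lieb--Thirring type is proved by Rumin's
method \cite{Rum}.

\begin{lemma}\label{L:rho}
Let $v_1,\dots,v_n\in\mathbf H^1$ be orthonormal with respect to $(\cdot,\cdot)_\alpha$, and let
$\rho=\sum|v_j|^2$, $T=\sum\|\nabla v_j\|^2$. Then
$$
\alpha^{1/2}\|\rho\|^2+\alpha^2\|\rho\|_{L_3}^3\le CT.
$$
\end{lemma}

\begin{proof}
In the Dirichlet case we extend $v_j$ by zero to $\mathbb R^3$. For $\lambda>0$ write
$v_j=v_j^-+v_j^+$, where $v_j^-$ contains the Fourier modes with $|k|^2\le\lambda$.
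By Bessel's inequality,
$$
\sum_j|v_j^-(x)|^2\le C\int_{|k|^2\le\lambda}\frac{dk}{1+\alpha|k|^2}
\le C\min\bigl[\alpha^{-1/2}\lambda,\ \alpha^{-1}\lambda^{1/2}\bigr].
$$
On the torus the integral is replaced by the sum over $k\in\mathbb Z^3\setminus\{0\}$, which obeys
the same bound. If $\lambda\le c\max[\alpha^{1/2}\rho(x),\alpha^2\rho(x)^2]$, the right-hand side
is at most $\rho(x)/4$, and the triangle inequality gives $\sum|v_j^+(x)|^2\ge\rho(x)/4$. Hence
$$
T=\int\!\!\int_0^\infty\sum_j|v_j^+(x)|^2\,d\lambda\,dx\ge
\frac c4\int\max\bigl[\alpha^{1/2}\rho^2,\alpha^2\rho^3\bigr]dx.\qedhere
$$
\end{proof}

\begin{theorem}\label{Th:upper}
Estimate \eqref{upper} holds for all $\alpha>0$ and $g\in L_2$, on the torus and in every smooth
bounded domain.
\end{theorem}

\begin{proof}
Let $L_{u(t)}$ be the linearization of \eqref{NSV} along a trajectory on the attractor, and let
$$
q(n)=\limsup_{t\to\infty}\sup_{u(0)\in\mathscr A_\alpha}\frac1t\int_0^t
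\sup_{\{v_j\}}\sum_{j=1}^n(L_{u(\tau)}v_j,v_j)_\alpha\,d\tau,
$$
where $\{v_j\}$ runs over the systems in Lemma~\ref{L:rho}. If $q(n)<0$, then
$\dim_F\mathscr A_\alpha\le n$, and if $q(1)<0$, the dimension is zero \cite{ChI,T}. We have
$$
\sum_{j=1}^n(L_uv_j,v_j)_\alpha=-T-\sum_{j=1}^n((v_j,\nabla)u,v_j)\le-T+\int_\Omega\rho|\nabla u|\,dx.
$$
The last integral is bounded both by $\|\rho\|\|\nabla u\|$ and by
$C\|\rho\|_{L_3}\|\nabla u\|$. By Lemma~\ref{L:rho} and Young's inequality it does not exceed
$$
\tfrac12T+C\min\bigl[\alpha^{-1/2}\|\nabla u\|^2,\ \alpha^{-1}\|\nabla u\|^{3/2}\bigr].
$$
The eigenvalues of $A$ satisfy $\lambda_j\ge cj^{2/3}$, so by the variational principle
$$
T\ge\sum_{j=1}^n\frac{\lambda_j}{1+\alpha\lambda_j}\ge c\min\bigl[n^{5/3},\alpha^{-1}n\bigr].
$$
Together with \eqref{energy} this gives
$$
q(n)\le-c\min\bigl[n^{5/3},\alpha^{-1}n\bigr]+C\min\bigl[\alpha^{-1/2}G^2,\alpha^{-1}G^{3/2}\bigr].
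$$
Thus $q(n)<0$ as soon as $n>C\alpha^{-3/10}G^{6/5}$ and $n>CG^{3/2}$.
\end{proof}

\section{Lower bound in the symmetric case}\label{sec3}

Let $U\in\mathbf H^1$ be a smooth steady solution of the Euler equations, with compact support in
the Dirichlet case. For $R>0$ the field $RU$ is a stationary solution of \eqref{NSV} with
$g=-R\Delta U$. The linearized equation is
\begin{equation}\label{lin}
(1+\alpha A)\partial_tv=-Av-R\,\Pi\mathcal Bv,\qquad \mathcal Bv=(U,\nabla)v+(v,\nabla)U.
\end{equation}
Its generator is a compact perturbation of $-\alpha^{-1}I$. Let $n_+$ be the number of its
eigenvalues with positive real part. (Eigenvalues are always counted with algebraic multiplicity.)
The attractor contains the local unstable manifold of $RU$, which has dimension $n_+$, so
\cite{BV,T}
\begin{equation}\label{index}
\dim_F\mathscr A_\alpha\ge n_+.
\end{equation}

From now on all spaces are complex, scalar products are linear in the first argument, and
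$D=-i\nabla$. We consider two kinds of symmetry.
\begin{itemize}
\item[(T)] $\Omega=\mathbb T^3$, $\theta=x_3$, $y=(x_1,x_2)$, $Z=e_3$, $J=0$. The frame is
$(e_1,e_2,e_3)$.
\item[(R)] $\Omega$ is a smooth bounded domain of revolution about the $x_3$-axis, or
$\Omega=\mathbb R^3$. Here $(r,\theta,x_3)$ are the cylindrical coordinates, $y=(r,x_3)$,
$Jw=e_3\times w$, $Z=Jx=re_\theta$. The frame is $(e_r,e_\theta,e_3)$.
\end{itemize}
A scalar, vector or matrix field has \emph{type} $\kappa\in\mathbb Z$ if its components in the
frame are of the form $e^{i\kappa\theta}a(y)$. Fields of type $0$ are called \emph{invariant}.

Let $U$ be a smooth invariant steady Euler flow. In case (R) we assume that $\Sigma=\supp U$ is a
compact subset of $\Omega$ disjoint from the axis. Put
$$
f=U\cdot Z+|U||Z|,\qquad E=\tfrac12\max f,\qquad\Gamma=\{f=2E\}.
$$
We say that $U$ is \emph{hyperbolic} if $E>0$ and the following holds. On $\Gamma$ define
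\begin{equation}\label{ell}
\ell=\frac{|U|}{|Z|},\qquad\eta=\frac{U+\ell Z}{2E},\qquad Nw=\ell Jw-(w,\nabla)U.
\end{equation}
Then near $\Gamma$ there are smooth invariant orthonormal real vector fields $\tau_1,\tau_2$ such
that on $\Gamma$
\begin{equation}\label{hyp}
\tau_j\cdot\eta=0,\quad N\tau_j\cdot\tau_j=0\ \ (j=1,2),\quad N\tau_1\cdot\tau_2>0,\quad
N\tau_2\cdot\tau_1>0.
\end{equation}

Let $\kappa\ge2$, $h=1/\kappa$ and $\beta,\mu\ge0$, with $\beta=0$ if $\Omega=\mathbb R^3$. Denote
by $X_\kappa$ the space of fields of type $\kappa$ in $\mathbf H^1$ (for $\Omega=\mathbb R^3$, of
solenoidal fields of type $\kappa$ in $\dot H^1$). We set
$$
\langle v,w\rangle=\beta(v,w)+h^2(\nabla v,\nabla w),\qquad\|v\|_h^2=\langle v,v\rangle,
$$
also for fields that are not solenoidal, and define $L:X_\kappa\to X_\kappa$ by
\begin{equation}\label{L}
\langle Lv,w\rangle=-(\mathcal Bv,w)-\mu h^2(\nabla v,\nabla w),\qquad w\in X_\kappa.
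\end{equation}

\begin{proposition}\label{P:sector}
Let $U$ be hyperbolic. There are $\eps_0,c_0>0$, depending only on $U$ and $\Omega$, such that for
$h,\beta,\mu\le\eps_0$ the operator $L$ has at least $c_0\kappa^2$ eigenvalues with positive real
part.
\end{proposition}

\begin{proof}
The constants below may depend on $U$, and $\beta,\mu\le1$.

\emph{Step 1. An identity for the frequency.}
Choose a smooth invariant function $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $\Sigma$. In case (R)
we take it compactly supported in $\Omega$ away from the axis. We extend \eqref{ell} to $\Omega$ by
$$
\ell=\frac{2E\chi-U\cdot Z}{|Z|^2},\qquad\eta=\frac{U+\ell Z}{2E},\qquad\Phi=\ell-E|\eta|^2,
$$
keeping the formula for $N$. On $\Sigma$ we have $\eta\cdot Z=1$,
$4E\Phi=\ell^2|Z|^2-|U|^2$ and $\ell|Z|-|U|=(2E-f)/|Z|$. Outside $\Sigma$ we have
$\Phi=E(2\chi-\chi^2)|Z|^{-2}$. Therefore
\begin{equation}\label{Phi}
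\Phi=0\ \text{on }\Gamma,\qquad\Phi>0\ \text{on }\Sigma\setminus\Gamma,\qquad
\Phi\ge E|\eta|^2\ \text{outside }\Sigma.
\end{equation}

Let $\Omega'=\Omega$, unless $\Omega=\mathbb R^3$, in which case $\Omega'$ is an open ball centred
at the origin and containing $\supp\chi$. A vector field of type $\kappa$ satisfies
\begin{equation}\label{type}
(Z,\nabla)v=i\kappa v+Jv,\quad\text{whence}\quad\|v\|_{L_2(\Omega')}\le Ch\|\nabla v\|\le C\|v\|_h.
\end{equation}
We write $L=-ih^{-1}P+Y-\mu$, where
$$
\langle Pv,w\rangle=((U,hD)v,w),\qquad\langle Yv,w\rangle=-((v,\nabla)U,w)+\mu\beta(v,w).
$$
The operators $P$ and $Y$ are compact in $X_\kappa$, $P=P^*$, and $\|P\|+\|Y\|\le C$.
The singular values of the restriction map $X_\kappa\to L_2(\Omega')$ are at most
$C\min[1,h^{-1}j^{-1/3}]$. Hence those of $Y$ are at most $C\min[1,h^{-2}j^{-2/3}]$, and its
Schatten norm satisfies
\begin{equation}\label{S4}
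\|Y\|_{\mathfrak S_4}\le Ch^{-3/4}.
\end{equation}
Let $\mathfrak a(v)=\langle(E-P)v,v\rangle$. Substituting $U=2E\eta-\ell Z$, using \eqref{type} and
completing the square, we find
\begin{equation}\label{a}
\mathfrak a(v)=E\beta\|v\|^2+E\|(hD-\eta)v\|^2+(\Phi v,v)+O(h)\|v\|_h^2,
\end{equation}
where $\|(hD-\eta)v\|^2=\sum_j\|(hD_j-\eta_j)v\|^2$. In particular, $E-P\ge-Ch$.

\emph{Step 2. A Lyapunov form.}
Let $S$ be the matrix $\tau_1\otimes\tau_2+\tau_2\otimes\tau_1$ multiplied by a smooth invariant
cut-off function which equals $1$ on $\Gamma$ and is supported in a small neighbourhood of $\Gamma$
inside $\Sigma$. Consider the Hermitian form
$$
Q(v,w)=\tfrac12\bigl(\langle Sv,w\rangle+\langle v,Sw\rangle\bigr),\qquad
|Q(v,w)|\le C\|v\|_h\|w\|_h.
$$
We claim that there is $\eps\in(0,E)$ such that for $h,\beta,\mu\le\eps$
\begin{equation}\label{lyap}
v\in X_\kappa,\quad\|v\|_h=1,\quad\mathfrak a(v)\le2\eps\quad\Longrightarrow\quad\Re Q(Lv,v)>0.
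\end{equation}
In this step $o(1)$ denotes quantities that tend to zero with $\eps$, uniformly in such
$h,\beta,\mu,v$. By \eqref{a} and \eqref{Phi},
\begin{equation}\label{loc}
\beta\|v\|^2+\|(hD-\eta)v\|^2+(\Phi v,v)=o(1).
\end{equation}
It follows that $1=(|\eta|^2v,v)+o(1)\le C\|v\|_{L_2(\Sigma)}^2+o(1)$. Since $\div v=0$, it also
follows that $\|\eta\cdot v\|=o(1)$. The field $S\eta$ vanishes on $\Gamma$, so
$|S\eta|^2\le\delta+C_\delta\Phi$ for every $\delta>0$, and $\|S\eta\cdot v\|=o(1)$. Consequently,
\begin{equation}\label{divS}
h\|\div(Sv)\|\le\|S\eta\cdot v\|+C\|(hD-\eta)v\|+Ch=o(1).
\end{equation}

Put $L'=L+iE/h$. Then $\Re Q(Lv,v)=\Re Q(L'v,v)$. Since $0\le E-P+Ch\le C$ and
$\mathfrak a(v)\le2\eps$, we have $\|(E-P)v\|_h=o(1)$, that is, $h\|L'v\|_h=o(1)$.
Moreover, $|\langle Sw,v\rangle-\langle w,Sv\rangle|\le Ch\|w\|_h$ for $w\in X_\kappa$. Thus
\begin{equation}\label{Q1}
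\Re Q(Lv,v)=\Re\langle L'v,Sv\rangle+o(1).
\end{equation}

Fields of different types are orthogonal, so \eqref{L} holds for all solenoidal test fields. Hence
there is a unique pressure $\varpi\in L_2(\Omega')$ with zero mean such that
\begin{equation}\label{weak}
\langle Lv,w\rangle=-(\mathcal Bv,w)-\mu h^2(\nabla v,\nabla w)+(\varpi,\div w)
\end{equation}
for all $w\in H^1_0(\Omega')$ (all periodic $w\in H^1$ in case (T)). By uniqueness, $\varpi$ has
type $\kappa$. For $w$ of type $\kappa$ we have $\|w\|+\|w\|_h\le Ch\|\nabla w\|$, while
$\|Lv\|_h+\|\mathcal Bv\|\le C/h$. So $|(\varpi,\div w)|\le C\|\nabla w\|$, and the inequality
$\|\varpi\|\le C\|\nabla\varpi\|_{H^{-1}}$ gives $\|\varpi\|_{L_2(\Omega')}\le C$. Taking the
divergence in \eqref{weak}, we get
$$
\Delta\varpi=-\div\mathcal Bv=-2\div\bigl((v,\nabla)U\bigr).
$$
The interior energy estimate yields $\|\nabla\varpi\|_{L_2(\Sigma)}\le C$. As
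$i\kappa\varpi=Z\cdot\nabla\varpi$, this implies $\|\varpi\|_{L_2(\Sigma)}\le Ch$. By \eqref{divS},
$(\varpi,\div Sv)=o(1)$. Now \eqref{weak} with $w=Sv$ gives
\begin{equation}\label{Q2}
\Re\langle L'v,Sv\rangle=\Re\Bigl[\frac{iE}h\langle v,Sv\rangle-((U,\nabla)v,Sv)
-((v,\nabla)U,Sv)\Bigr]+o(1).
\end{equation}
Since $S$ is real and symmetric, \eqref{loc} and integration by parts give
$$
\aligned
\Re\frac{iE}h\langle v,Sv\rangle&=-E\Re\sum_j(hD_jv,(\partial_jS)v)
=-E\bigl(v,[(\eta,\nabla)S]v\bigr)+o(1),\\
-\Re((U,\nabla)v,Sv)&=\tfrac12\bigl(v,[(U,\nabla)S]v\bigr).
\endaligned
$$
We have $U-2E\eta=-\ell Z$, and $(Z,\nabla)S=JS-SJ$ by invariance. So these two terms add up to
$\Re(\ell Jv,Sv)+o(1)$, and \eqref{Q1}, \eqref{Q2} become
$$
\Re Q(Lv,v)=\Re(Nv,Sv)+o(1).
$$
If $x\in\Gamma$ and $w=w_1\tau_1+w_2\tau_2\ne0$, then by \eqref{hyp}
$$
Nw\cdot\overline{Sw}=(N\tau_1\cdot\tau_2)|w_1|^2+(N\tau_2\cdot\tau_1)|w_2|^2>0.
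$$
By compactness and \eqref{Phi}, for all $x\in\Sigma$ and $w\in\mathbb C^3$
$$
\Re\bigl(Nw\cdot\overline{Sw}\bigr)\ge c|w|^2-C\bigl(\Phi|w|^2+|\eta\cdot w|^2\bigr).
$$
Thus $\Re(Nv,Sv)\ge c\|v\|^2_{L_2(\Sigma)}-o(1)\ge c'-o(1)$, which proves \eqref{lyap}.
We fix this $\eps$.

\emph{Step 3. An invariant subspace.}
The operator $K=L+\mu=-ih^{-1}P+Y$ is compact. Let $\mathcal E$ be the sum of its root subspaces
for the eigenvalues with $\Im z<-(E-\eps)/h$. This subspace is finite-dimensional and invariant.
The compression of $K$ to $\mathcal E^\perp$ has its spectrum in $\{\Im z\ge-(E-\eps)/h\}$.
We apply Lemma~\ref{L:Kahan} to $K|_{\mathcal E}$ and to this compression. In view of \eqref{S4},
$$
\mathfrak a(v)\le(\eps+Ch^{1/4})\|v\|_h^2\ \text{ on }\mathcal E,\qquad
\mathfrak a(v)\ge(\eps-Ch^{1/4})\|v\|_h^2\ \text{ on }\mathcal E^\perp.
$$
Let $h$ be so small that $Ch^{1/4}\le\eps/2$. Then \eqref{lyap} shows that $\Re Q(Lv,v)>0$ for all
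nonzero $v\in\mathcal E$.

We now use the inertia argument of \cite{OS}. The operator $L|_{\mathcal E}$ has no purely
imaginary eigenvalues. The function $Q(e^{tL}v,e^{tL}v)$ is nondecreasing for $v\in\mathcal E$, so
$Q\le0$ on the stable subspace of $L|_{\mathcal E}$. Hence it suffices to find a subspace of
$\mathcal E$ of dimension at least $c_0h^{-2}$ on which $Q$ is positive definite.

Let $v=v'+v''$ with $v'\in\mathcal E$, $v''\in\mathcal E^\perp$. From $\langle Kv',v''\rangle=0$ we
get $|\langle Pv',v''\rangle|\le Ch\|v\|_h^2$. Therefore
\begin{equation}\label{proj}
\tfrac\eps2\|v''\|_h^2\le\mathfrak a(v)+Ch\|v\|_h^2,\qquad v\in X_\kappa.
\end{equation}

\emph{Step 4. Wave packets.}
Fix $x_0\in\Gamma$ with transversal coordinates $y_0$. Since $\eta\cdot Z=1$ on $\Gamma$, there is
$\xi\in\mathbb R^2$ such that the phase $\varphi=\theta+\xi\cdot y$ satisfies $\nabla\varphi=\eta$
at $x_0$. Let $b=\tau_1+\tau_2$, so that $Sb\cdot b=2$ at $x_0$. Let $a$ be a field with constant
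components in the frame such that $\eta\times a=b$ at $x_0$.

Let $\delta>0$ be small, $h\le\delta^2/2$ and $\beta\le\delta$. The disc $|y-y_0|<\delta$ contains
at least $c\delta^4h^{-2}$ disjoint discs of radius $h/\delta$. In each of them take a rescaled copy
$\psi(y)$ of a fixed smooth bump function, and put
$$
v=hD\times\bigl(\psi e^{i\varphi/h}a\bigr)\in X_\kappa.
$$
Since $\|h^k\nabla^k\psi\|\le C\delta^k\|\psi\|$ for $k=1,2$, we have
$$
\|v-\psi e^{i\varphi/h}b\|+\|(hD-\eta)v\|\le C\delta\|\psi\|.
$$
Hence $\|v\|_h^2$ and $Q(v,v)$ are both equal to $(2|\eta(x_0)|^2+O(\delta))\|\psi\|^2$. Also
$\Phi\le C\delta$ on $\supp v$, so \eqref{a} applies and we obtain
$$
Q(v,v)\ge\tfrac12\|v\|_h^2,\qquad\mathfrak a(v)\le C\delta\|v\|_h^2.
$$
The packets have disjoint supports, so these inequalities hold on their linear span. There
$\|v''\|_h^2\le C\delta\eps^{-1}\|v\|_h^2$ by \eqref{proj}. We fix $\delta$ so small that
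$Q(v',v')\ge\frac14\|v\|_h^2$ on the span. The projection of the span to $\mathcal E$ is then the
required subspace, provided that $\eps_0$ is small in terms of $\eps$ and $\delta$.
\end{proof}

\begin{proposition}\label{P:flows}
Hyperbolic flows exist in both cases {\rm(T)} and {\rm(R)}. In case {\rm(T)} the flow can be chosen
with zero mean.
\end{proposition}

\begin{proof}
(T) Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane with centre
$(\pi,\pi)$. Take $\phi\in C_0^\infty(0,\pi)$ such that $0\le\phi\le1$ and $\phi(\varrho)=1$
exactly at $\varrho=1$. Put
$$
U=\phi(\varrho)\Bigl(\frac{2t}{\varrho}\,e_\vartheta+\Bigl(1-\frac{t^2}{\varrho^2}\Bigr)e_3\Bigr),
$$
where $t>0$ is chosen so that $U$ has zero mean. This columnar vortex is a steady Euler flow, with
a radial pressure that is constant outside a disc. We have $|U|=\phi\,(1+t^2/\varrho^2)$ and
$f=2\phi$. So $E=1$, $\Gamma=\{\varrho=1\}$, and $\eta=te_\vartheta+e_3$ on $\Gamma$. For
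$\tau_1=e_\varrho$ and $\tau_2=(1+t^2)^{-1/2}(e_\vartheta-te_3)$ we find on $\Gamma$
$$
N\tau_1=2t(1+t^2)^{1/2}\tau_2,\qquad N\tau_2=2t(1+t^2)^{-1/2}\tau_1,
$$
which gives \eqref{hyp}.

(R) Hyperbolicity is preserved by dilations and by shifts along the axis. So it suffices to find a
hyperbolic flow supported arbitrarily close to the circle $r=1$, $x_3=0$. We use the following result
of Gavrilov \cite[\S\S2--4]{Gav}. Near $(1,0)$ there is an analytic function $p(r,x_3)$, even in
$x_3$, with
$$
p=\tfrac12\bigl((r-1)^2+x_3^2\bigr)+\text{higher order terms},
$$
and there is an analytic function $m(p)$ with $m(0)=1/\sqrt3$, such that for small $p>0$
$$
u=r^{-1}\bigl(\partial_3p\,e_r-\partial_rp\,e_3+m(p)\sqrt{3p}\,e_\theta\bigr)
$$
solves the steady Euler equations with pressure $p$, and $u\cdot\nabla p=0$, $|u|^2=3p$.
Consequently,
$$
U=-\phi(p)u,\qquad0\le\phi\in C_0^\infty(0,p_0),\quad\phi\not\equiv0,
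$$
extended by zero, is a smooth steady Euler flow when $p_0$ is small.

Put $q=|U|=\phi(p)\sqrt{3p}$. Then $f=q\,(r-m(p))$ and $E>0$. On a level curve of $p$ with $q>0$ the
maximum of $f$ is attained where $r$ is maximal. At that point $\partial_3p=0$ and $\partial_rp>0$.
Since $p$ is even and strictly convex in $x_3$, the set $\Gamma$ lies in the plane $x_3=0$. In this
plane, near $\Gamma$,
$$
U=q(\cos\gamma\,e_\theta+\sin\gamma\,e_3),\qquad0<\gamma<\pi,\qquad\cos\gamma=-m(p)/r.
$$
Let the prime denote $\partial_r$. For small $p_0$ we have $(m(p)/r)'<0$, and so $\gamma'<0$.
Since $f=2rq\cos^2(\gamma/2)$, the condition $f'=0$ on $\Gamma$ reads
\begin{equation}\label{crit}
\frac1r+\frac{q'}q=\gamma'\tan\frac\gamma2.
\end{equation}
On $\Gamma$ we have $\ell=q/r$, and $\eta$ is parallel to
$\cos\frac\gamma2\,e_\theta+\sin\frac\gamma2\,e_3$. We take
$$
\tau_1=e_r,\qquad\tau_2=-\sin\tfrac\gamma2\,e_\theta+\cos\tfrac\gamma2\,e_3,
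$$
extended independently of $x_3$. The component $U_r$ is odd in $x_3$, and the other two are even.
Hence on $\Gamma$
$$
Ne_r=\frac qr\,e_\theta-U',\qquad Ne_\theta=-\frac qr(1-\cos\gamma)e_r,\qquad
Ne_3=\frac{\phi\,\partial_3^2p}r\,e_r.
$$
Thus $N\tau_1\cdot\tau_1=0$, and $N\tau_2$ is a positive multiple of $\tau_1$. Finally,
by \eqref{crit},
$$
N\tau_1\cdot\tau_2=-\Bigl(\frac qr+q'\Bigr)\sin\frac\gamma2-q\gamma'\cos\frac\gamma2
=-\frac{q\gamma'}{\cos(\gamma/2)}>0.\qedhere
$$
\end{proof}

\begin{theorem}\label{Th:sym}
Let $\Omega$ be the torus $\mathbb T^3$ or a smooth bounded domain of revolution. There is a smooth
solenoidal field $g_0$ with $\|g_0\|=\lambda_1^{3/4}$ such that for $g=\nu^2Gg_0$
$$
cG^{3/2}\le\dim_F\mathscr A_\alpha\le CG^{3/2}\quad\text{whenever}\quad
G\ge C\max\bigl[1,(\alpha\lambda_1)^{-1}\bigr].
$$
The field $g_0$ and the constants depend only on $\Omega$.
\end{theorem}

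\begin{proof}
The upper bound is contained in Theorem~\ref{Th:upper}. Take $U$ from Proposition~\ref{P:flows} and
$g=-R\Delta U$, so that $G$ is a fixed multiple of $R$. The spaces $X_\kappa$ are mutually
orthogonal and invariant for \eqref{lin}. The generator of \eqref{lin} on $X_\kappa$ is
$$
\frac R{\alpha\kappa^2}\,L\qquad\text{with}\qquad\beta=\frac1{\alpha\kappa^2},\quad
\mu=\frac{\kappa^2}R.
$$
If $R\ge C\max[1,\alpha^{-1}]$, then $h,\beta,\mu\le\eps_0$ for all integers $\kappa$ between
$\frac12(\eps_0R)^{1/2}$ and $(\eps_0R)^{1/2}$. Summing the bounds of Proposition~\ref{P:sector} over
these $\kappa$, we get $n_+\ge cR^{3/2}$. It remains to use \eqref{index}.
\end{proof}

\begin{remark}
The two terms in \eqref{upper} are of the same order when $\alpha\lambda_1G\sim1$, and
Theorem~\ref{Th:sym} applies there. So the sum $3/10+6/5=3/2$ of the exponents in the second term
cannot be decreased.
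\end{remark}

\section{Arbitrary bounded domain}\label{sec4}

In a general domain the boundary couples fields of different types. The coupling is weak, but the
operator is far from normal, so smallness of the coupling alone does not control the eigenvalues.
We therefore make the size of the vortex a complex parameter and use subharmonicity, in the spirit of
Herman's lower bound for Lyapunov exponents \cite{Her}.

\begin{theorem}\label{Th:gen}
Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and let $\alpha_0>0$. There are $c,G_0>0$,
depending only on $\Omega$ and $\alpha_0$, with the following property. For all $\alpha\ge\alpha_0$
and $G\ge G_0$ there is a force $g\in C_0^\infty(\Omega)$ with Grashof number at most $G$ for which
$$
\dim_F\mathscr A_\alpha\ge cG^{3/2}.
$$
\end{theorem}

\begin{proof}
The constants in this proof may depend on $\alpha_0$, but not on $\alpha$ or $R$. We assume that
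$0\in\Omega$ and write $B_r=\{|x|<r\}$. Let $U$ be a hyperbolic flow in $\mathbb R^3$ supported in
$B_1$, and let $\mathcal B$ be as in \eqref{lin}. For small $s>0$ the field $Rs^{-1}U(x/s)$ is a
stationary solution in $\Omega$ for a force $g\in C_0^\infty(\Omega)$ with
\begin{equation}\label{gs}
\|g\|=Rs^{-3/2}\|\Delta U\|.
\end{equation}
Let $A_s$ be the Stokes operator in $\Omega_s=s^{-1}\Omega$, and let $\sigma=s^2/\alpha$. In the
variable $x/s$ the linearized equation is
$$
\alpha\partial_tv=(RK_s-1)v,\qquad K_s=(A_s+\sigma)^{-1}\bigl(\sigma R^{-1}-\Pi\mathcal B\bigr).
$$
So $n_+$ is the number of eigenvalues of $K_s$ with $\Re z>1/R$.

\emph{Step 1. The whole space.}
Let $X$ be the space of solenoidal fields in $\dot H^1(\mathbb R^3)$ with the norm $\|\nabla v\|$.
Define a compact operator $K_0$ in $X$ by $(\nabla K_0v,\nabla w)=-(\mathcal Bv,w)$. On $X_\kappa$
the operator \eqref{L} with $\beta=0$, $\mu=\eps_0$ equals $\kappa^2K_0-\eps_0$. By
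Proposition~\ref{P:sector}, for each $\kappa\ge1/\eps_0$ the operator $K_0|_{X_\kappa}$ has at least
$c_0\kappa^2$ eigenvalues with $\Re z>\eps_0\kappa^{-2}$. Summing over $\kappa\le(\eps_0R/2)^{1/2}$,
we obtain for large $R$
\begin{equation}\label{F0}
\sum_j\bigl(\Re z_j(K_0)-R^{-1}\bigr)_+\ge c_1R^{1/2}.
\end{equation}
Note also that $\Re K_0$ is given by the form $-\Re((v,\nabla)U,v)$, so its singular values are
$O(j^{-2/3})$.

\emph{Step 2. The Green matrix.}
Define $\omega\in(0,1)$ by $\omega^{-2}=1+\alpha_0\lambda_1/2$. For complex $t$ with
$|t|\le\omega^{-2}$ put $\zeta=(1-t)/\alpha$. Then $|\zeta|\le C$ and $\Re\zeta\ge-\lambda_1/2$.
The series
$$
\Theta_\zeta(x)=(I\Delta-\nabla\otimes\nabla)\sum_{k\ge0}\frac{\zeta^k|x|^{2k+1}}{4\pi(2k+2)!}
$$
defines a fundamental matrix of the Stokes system with $\zeta-\Delta$ in place of $-\Delta$. It is
entire in $\zeta$, and $K_0v=-\Theta_0*\mathcal Bv$.

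The kernel of $(A+\zeta)^{-1}\Pi$ in $\Omega$ is $\Theta_\zeta(x-y)+H_\zeta(x,y)$, where
$H_\zeta(\cdot,y)$ solves the homogeneous system with boundary values $-\Theta_\zeta(\cdot-y)$. These
boundary values, and hence $H_\zeta(\cdot,y)\in H^1(\Omega)$, are holomorphic in $\zeta$ and in $y$
near $0\in\mathbb C^3$. Moreover, $\Delta_x(\Delta_x-\zeta)H_\zeta=0$. By the interior analyticity
estimates for elliptic equations, there is $s_0>0$ with $B_{3s_0}\subset\Omega$ such that
$H_\zeta(x,y)$ extends to a bounded holomorphic function of $(x,y,\zeta)$ for
$x,y\in\mathbb C^3$, $|x|,|y|<3s_0$.

By scaling, for $0<s\le s_0$ the operator
\begin{equation}\label{Gk}
\bigl(A_s+\sigma(1-t)\bigr)^{-1}\Pi=\sum_{k\ge0}t^k\mathcal G_k,\qquad
\mathcal G_k=\sigma^k(A_s+\sigma)^{-k-1}\Pi,
\end{equation}
has the kernel $\Theta_{s^2\zeta}(x-y)+sH_\zeta(sx,sy)$. The series converges because
$\|\sigma(A_s+\sigma)^{-1}\|=(1+\alpha\lambda_1)^{-1}<\omega^2$. For complex $|s|\le s_0$ let
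$\mathcal D(s,t)$ be the operator with the kernel
$$
(\Theta_{s^2\zeta}-\Theta_0)(x-y)+sH_\zeta(sx,sy),\qquad x\in B_2,\ y\in B_1.
$$
The third derivatives of $\Theta_{s^2\zeta}-\Theta_0$ are $O(|x|^{-2})$ and so are locally
integrable. Thus $\mathcal D(s,t)$ is a bounded holomorphic family of operators from $L_2(B_1)$ to
the solenoidal fields in $H^3(B_2)$, and $\mathcal D(0,t)=0$.

Let $\mathcal C$ be a bounded linear map from the solenoidal fields in $H^3(B_2)$ to the solenoidal
fields in $H^3_0(B_2)\subset X$ which does not change the field in $B_1$. It is obtained by cutting
off and correcting the divergence in $B_2\setminus\overline{B_1}$ with the Bogovskii operator
\cite[\S III.3]{Gal}. We expand
$$
-\mathcal C\,\mathcal D(s,t)\mathcal B=\sum_{k\ge0}t^k\mathcal R_k(s),\qquad
\|\mathcal R_k(s)\|_{X\to H^3_0(B_2)}\le C\omega^{2k},
$$
where the bound is Cauchy's inequality. For real $s\in(0,s_0]$, comparison with \eqref{Gk} gives
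\begin{equation}\label{inB1}
-\mathcal G_0\mathcal Bv=(K_0+\mathcal R_0)v,\qquad
-\mathcal G_k\mathcal Bv=\mathcal R_kv\ \ (k\ge1)\qquad\text{in }B_1.
\end{equation}

\emph{Step 3. Choice of $s$.}
On the sequences $\mathbf v=(v_0,v_1,\dots)\in\ell^2(X)$ define
$$
\mathcal K(s)\mathbf v=\Bigl(K_0v_0+\sum_{k\ge0}\omega^{-k}\mathcal R_k(s)v_k,\ \
\frac\omega Rv_0,\ \ \frac\omega Rv_1,\ \dots\Bigr).
$$
This is a holomorphic family of compact perturbations of a shift of norm $\omega/R$. Let $n(s)$ be
the number of its eigenvalues with $\Re z>1/R$, let $\mathcal N(s)$ be the sum of the corresponding
root subspaces, and let
$$
F(s)=\sum_j\bigl(\Re z_j(\mathcal K(s))-R^{-1}\bigr)_+.
$$
The operator $\mathcal K(0)$ is block triangular, so $F(0)\ge c_1R^{1/2}$ by \eqref{F0}.

The map $\mathbf v\mapsto\sum\omega^{-k}\mathcal R_k(s)v_k$ is bounded from $\ell^2(X)$ to
$H^3_0(B_2)$. As a map into $X$ it therefore has singular values $O(j^{-2/3})$. Hence
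$\Re\mathcal K(s)$ is the sum of an operator of norm at most $\omega/R$ and an operator with
singular values at most $Cj^{-2/3}$. Computing the trace of $\mathcal K(s)$ on $\mathcal N(s)$ in an
orthonormal basis, we get
\begin{equation}\label{Fn}
F(s)\le C_1n(s)^{1/3}-(1-\omega)R^{-1}n(s)\le C_2R^{1/2},\qquad|s|\le s_0.
\end{equation}
We apply Lemma~\ref{L:sub} with $\delta=c_1/(2C_2)$. It gives $s_1>0$, independent of $R$ and
$\alpha$, and a real $s\in[s_1,s_0]$ such that $F(s)\ge\frac12c_1R^{1/2}$. For this $s$ the first
inequality in \eqref{Fn} yields
\begin{equation}\label{ns}
n(s)\ge cR^{3/2}.
\end{equation}

\emph{Step 4. Return to $\Omega$.}
We show that $n_+\ge n(s)$. Let $\Lambda$ be the restriction of $\mathcal K(s)$ to
$\mathcal N=\mathcal N(s)$, and let $V\mathbf v=v_0$ for $\mathbf v\in\mathcal N$. By the definition
of $\mathcal K(s)$,
\begin{equation}\label{V}
v_k=\omega^kV(R\Lambda)^{-k}\mathbf v,\qquad
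V\Lambda=K_0V+\sum_{k\ge0}\mathcal R_kV(R\Lambda)^{-k}.
\end{equation}
The spectral radius of $(R\Lambda)^{-1}$ is less than $1$, so we may define
$$
W=-\sum_{k\ge0}\mathcal G_k\mathcal BV(R\Lambda)^{-k}\Lambda^{-1}:\ \mathcal N\to D(A_s).
$$
By \eqref{inB1} and \eqref{V}, $W\mathbf v=V\mathbf v$ in $B_1$. Hence $\mathcal BW=\mathcal BV$.
Since $(A_s+\sigma)\mathcal G_k=\sigma\mathcal G_{k-1}$ for $k\ge1$, we obtain
$$
(A_s+\sigma)W\Lambda=-\Pi\mathcal BW+\sigma R^{-1}W,\qquad\text{that is,}\qquad W\Lambda=K_sW.
$$
In particular, $\ker W$ is invariant under $\Lambda$, and so under $\Lambda^{-1}$. On $\ker W$ we have
$\mathcal BV=0$. The operators $K_0$ and $\mathcal R_k$ vanish on $\ker\mathcal B$, so \eqref{V} shows
that $V=0$ on $\ker W$, and then that $\ker W=\{0\}$. Thus $K_s$ has an invariant subspace on which
it is similar to $\Lambda$, and $n_+\ge n(s)$.

Finally, given a large $G$, choose $R$ by $Rs_1^{-3/2}\|\Delta U\|=\lambda_1^{3/4}G$. By \eqref{gs}
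the Grashof number of $g$ is at most $G$, and the theorem follows from \eqref{ns} and \eqref{index}.
\end{proof}

Theorems~\ref{Th:upper}, \ref{Th:sym} and \ref{Th:gen} together determine the growth of the
dimension with respect to $G$.

\begin{corollary}
Let $\Omega$ be the torus or any smooth bounded domain, and let $\alpha_0>0$. Then for large $G$,
uniformly in $\alpha\ge\alpha_0$,
$$
\sup\bigl\{\dim_F\mathscr A_\alpha:\ \|g\|\le\nu^2\lambda_1^{3/4}G\bigr\}\asymp G^{3/2}.
$$
On the torus and in domains of revolution this holds uniformly in $\alpha\ge C/(\lambda_1G)$.
\end{corollary}

\section{Appendix. Two spectral lemmas}\label{sec5}

We write $\Re K=(K+K^*)/2$ and $\Im K=(K-K^*)/(2i)$. The first lemma is a form of Matsaev's theorem
on the Hermitian components of a Volterra operator \cite{GK}; compare Kahan's inequality for matrices
\cite{Kah}. We include the short proof.

\begin{lemma}\label{L:Kahan}
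Let $K$ be a compact operator in a separable Hilbert space with $\Re K\in\mathfrak S_4$, and let its
spectrum lie in the half-plane $\Im z\le b$. Then
$$
\Im K\le b+5\|\Re K\|_{\mathfrak S_4}.
$$
If the spectrum lies in $\Im z\ge b$, then $\Im K\ge b-5\|\Re K\|_{\mathfrak S_4}$.
\end{lemma}

\begin{proof}
First let $K$ be a matrix. In a Schur basis $K=\Lambda+M$, where $\Lambda$ is diagonal and $M$ is
strictly upper triangular. Put $M_1=\Re M$, $M_2=\Im M$. Since $\Re\Lambda$ is the diagonal part of
$\Re K$, we have $\|M_1\|_{\mathfrak S_4}\le2\|\Re K\|_{\mathfrak S_4}$. The real part of the identity
$\Tr M^4=0$ and H\"older's inequality give
$$
\Tr M_2^4=-\Tr M_1^4+4\Tr M_1^2M_2^2+2\Tr(M_1M_2)^2
\le6\|M_1\|_{\mathfrak S_4}^2\|M_2\|_{\mathfrak S_4}^2.
$$
Thus $\|\Im K-\Im\Lambda\|\le\|M_2\|_{\mathfrak S_4}\le2\sqrt6\,\|\Re K\|_{\mathfrak S_4}$, which
proves both claims. In general, $K$ is the norm limit of its finite-dimensional compressions. The
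$\mathfrak S_4$-norms of their real parts are at most $\|\Re K\|_{\mathfrak S_4}$, and their spectra
eventually lie in any given neighbourhood of the spectrum of $K$. So we can pass to the limit.
\end{proof}

\begin{lemma}\label{L:sub}
For any $\delta,s_0>0$ there is $s_1\in(0,s_0)$ with the following property. Let $\mathcal K(s)$ be a
family of operators, holomorphic in a neighbourhood of the disc $|s|\le s_0$, each of which is a compact
perturbation of a fixed operator of norm $\gamma_0<\gamma$. Let
$F(s)=\sum_j(\Re z_j(s)-\gamma)_+$, where $z_j(s)$ are the eigenvalues of $\mathcal K(s)$. Then $F$
is continuous and
$$
F(0)\le\max_{s_1\le s\le s_0}F(s)+\delta\max_{|s|=s_0}F(s).
$$
\end{lemma}

\begin{proof}
For a given point $s$ choose $\gamma'\in(\gamma_0,\gamma)$ such that the line $\Re z=\gamma'$ contains
no eigenvalues of $\mathcal K(s)$. Near this point the eigenvalues to the right of the line are the
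roots of a monic polynomial with holomorphic coefficients. So $F$ is continuous. Outside a discrete
set the roots are locally holomorphic, so $F$ is subharmonic there. A discrete set is removable for a
continuous subharmonic function, and hence $F$ is subharmonic everywhere.

Now apply the two-constants theorem \cite{Ran} to $F\ge0$ in the disc $|s|<s_0$ slit along
$[s_1,s_0]$. The harmonic measure of the circle $|s|=s_0$ at the origin tends to zero as $s_1\to0$, and
we choose $s_1$ so that it is less than $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} A.V. Babin, M.I. Vishik. \emph{Attractors of Evolution Equations}. North-Holland,
Amsterdam, 1992.

\bibitem{ChI} V.V. Chepyzhov, A.A. Ilyin. On the fractal dimension of invariant sets; applications
to Navier--Stokes equations. \emph{Discrete Contin. Dyn. Syst.} \textbf{10} (2004), 117--135.

\bibitem{CG} M. Coti Zelati, C.G. Gal. Singular limits of Voigt models in fluid dynamics.
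\emph{J. Math. Fluid Mech.} \textbf{17} (2015), 233--259.

\bibitem{Dai} M. Dai. Floquet instability near a stationary Euler flow in 3D. arXiv:2609.30401.

\bibitem{FV} S. Friedlander, M.M. Vishik. Instability criteria for the flow of an inviscid
incompressible fluid. \emph{Phys. Rev. Lett.} \textbf{66} (1991), 2204--2206.

\bibitem{Gal} G.P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations}, 2nd ed. Springer, New York, 2011.

\bibitem{Gav} A.V. Gavrilov. A steady Euler flow with compact support. \emph{Geom. Funct. Anal.}
\textbf{29} (2019), 190--197.

\bibitem{GK} I.C. Gohberg, M.G. Krein. \emph{Theory and Applications of Volterra Operators in Hilbert
Space}. Amer. Math. Soc., Providence, 1970.

\bibitem{Her} M.R. Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples
montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2.
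\emph{Comment. Math. Helv.} \textbf{58} (1983), 453--502.

\bibitem{IKaZ} A. Ilyin, V. Kalantarov, S. Zelik. Attractors and their dimensions for the 3D
fractional Navier--Stokes--Voigt equations. arXiv:2511.04783.

\bibitem{IKoZ} A. Ilyin, A. Kostianko, S. Zelik. Sharp upper and lower bounds of the attractor
dimension for 3D damped Euler--Bardina equations. \emph{Physica D} \textbf{432} (2022), 133156.

\bibitem{IZ} A. Ilyin, S. Zelik. Attractors for the Navier--Stokes--Voight equations and their
dimension. arXiv:2503.20760.

\bibitem{Kah} W. Kahan. Every $n\times n$ matrix $Z$ with real spectrum satisfies
$\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$. \emph{Proc. Amer. Math. Soc.} \textbf{39} (1973), 235--241.

\bibitem{KT} V.K. Kalantarov, E.S. Titi. Global attractors and determining modes for the 3D
Navier--Stokes--Voight equations. \emph{Chin. Ann. Math. Ser. B} \textbf{30} (2009), 697--714.

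\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone, S. Zelik. Multi-vortices and lower bounds on the
attractor dimensions for 2D Navier--Stokes equations. arXiv:2507.04645.

\bibitem{LS} S. Leibovich, K. Stewartson. A sufficient condition for the instability of columnar
vortices. \emph{J. Fluid Mech.} \textbf{126} (1983), 335--356.

\bibitem{LH} A. Lifschitz, E. Hameiri. Local stability conditions in fluid dynamics.
\emph{Phys. Fluids A} \textbf{3} (1991), 2644--2651.

\bibitem{Liu} V.X. Liu. A sharp lower bound for the Hausdorff dimension of the global attractors of
the 2D Navier--Stokes equations. \emph{Comm. Math. Phys.} \textbf{158} (1993), 327--339.

\bibitem{Osk} A.P. Oskolkov. The uniqueness and solvability in the large of boundary value problems
for the equations of motion of aqueous solutions of polymers. \emph{Zap. Nauchn. Sem. LOMI}
\textbf{38} (1973), 98--136.

\bibitem{OS} A. Ostrowski, H. Schneider. Some theorems on the inertia of general matrices.
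\emph{J. Math. Anal. Appl.} \textbf{4} (1962), 72--84.

\bibitem{Ran} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press,
Cambridge, 1995.

\bibitem{Rum} M. Rumin. Balanced distribution-energy inequalities and related entropy bounds.
\emph{Duke Math. J.} \textbf{160} (2011), 567--597.

\bibitem{T} R. Temam. \emph{Infinite Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed.
Springer, New York, 1997.

\end{thebibliography}
\end{document}
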